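\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{A Short Proof of the Uniform Bias Bound for\\
Particle Approximations to the Optimal Filter Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online maximum likelihood estimation in a state-space model requires the derivative
of the optimal filter with respect to the model parameter. For non-linear models,
this derivative can be estimated by the particle method of Poyiadjis, Doucet and Singh.
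Tadi\'c and Doucet proved that, under mixing conditions, the bias of this estimator
is $O(1/N)$ uniformly in time, where $N$ is the number of particles.
We give a short, self-contained proof of their theorem under the same assumptions.
After the particles are reweighted by the likelihood of the later observations,
the bias obeys a linear recursion, and the error added at each step is controlled by
Jensen's inequality. The constants are explicit and do not depend on the dimension
of the parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

A state-space model consists of a hidden Markov chain and a sequence of noisy
measurements of it. The conditional law of the current state given the available
measurements is called the optimal filter. It can rarely be computed exactly,
and particle methods are the standard way to approximate it --- see, e.g.,
\cite{CMR}, \cite{DM}.

When the model contains an unknown parameter, recursive maximum likelihood algorithms
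also need the gradient of the filter with respect to that parameter.
Poyiadjis, Doucet and Singh \cite{PDS} introduced a particle estimator of this gradient,
and Del Moral, Doucet and Singh \cite{DDS15} obtained time-uniform $L_p$ bounds and a
central limit theorem for it. A cheaper, randomized variant is studied in \cite{OW}.
Tadi\'c and Doucet \cite{TD} showed that the bias of the estimator of \cite{PDS} is of
order $1/N$, uniformly in time. This bound underlies their analysis of recursive particle
maximum likelihood estimation \cite{TDrml}.

The purpose of this paper is to prove the theorem of \cite{TD} more simply.
The only earlier proof we know is the original one. It follows each sampling error through
the non-linear flow of the filter and its derivative. To do so, it imports exponential
forgetting theorems for both flows from \cite{LO}, \cite{TD05}, splits each propagated error
into several terms, and bounds them using bias and mean-square estimates for ratios of
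empirical averages.

The proof given here uses neither forgetting theorems nor mean-square estimates.
We fix the final time and reweight the measures at each earlier time by the likelihood of
the observations still to come. The filter recursion then becomes multiplication by a
deterministic Markov kernel. The filter derivative is a covariance, and so is linear in the
tensor square of the reweighted measure. Expectations therefore pass through both
recursions exactly. What remains is the bias of a single importance sampling step,
which follows from Jensen's inequality. No outside result on filtering or particle methods
is invoked.

Section \ref{sec:main} defines the estimator, states the theorem and identifies the origin
of the tools we use. Sections \ref{sec:emp} -- \ref{sec:weights} contain the auxiliary
results, and Section \ref{sec:proof} combines them.

\section{Main Results}\label{sec:main}

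\subsection{State-Space Model, Optimal Filter and Its Derivative}

The setting is that of \cite{TD}. The state space $\X$ and the observation space $\Y$ are
Borel subsets of Euclidean spaces, equipped with measures $\mu$ and $\nu$.
The parameter $\theta$ ranges over an open set $\Theta\subseteq\mathbb{R}^d$.
The hidden chain has initial law $\xi_\theta$ and transition density $p_\theta(x'|x)$ with
respect to $\mu$. Given the state $x$, the observation has density $q_\theta(y|x)$ with respect
to $\nu$. Both densities are differentiable in $\theta$. We are also given a function
$w_\theta:\X\to\mathbb{R}^d$. All functions are Borel-measurable, and $\xi(f)$ stands for
$\int f\,d\xi$.

We fix $\theta\in\Theta$ and a sequence $\boldsymbol y=\{y_k\}_{k\ge0}$ in $\Y$,
and mostly omit them from the notation. For $k\ge1$ and $n\geq 0$, let
\begin{gather*}
 r_k(x,x')=p_\theta(x'|x)\,q_\theta(y_{k-1}|x),\qquad
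 t_k(x,x')=\nabla_\theta\log r_k(x,x'),\\
 t_{0:n}(x_{0:n})=w_\theta(x_0)+\sum_{k=1}^n t_k(x_{k-1},x_k).
\end{gather*}
Let $\mathbb{P}^n$ be the probability measure on $\X^{n+1}$ proportional to
$\xi_\theta(dx_0)\prod_{k=1}^n r_k(x_{k-1},x_k)\mu(dx_k)$, and set
\begin{equation}\label{eq:PQ}
 P^n(\varphi)=\int\varphi(x_n)\,\mathbb{P}^n(dx_{0:n}),\qquad
 Q^n(\varphi)=\int\big(\varphi(x_n)-P^n(\varphi)\big)\,t_{0:n}(x_{0:n})\,\mathbb{P}^n(dx_{0:n}).
\end{equation}
The measure $P^n$ is the optimal filter in predictive form, i.e., the law of the state at time
$n$ given $y_{0:n-1}$. The measure $Q^n$ is the filter derivative: it equals $\nabla_\theta P^n$
when $w_\theta$ is the score of a regular initial density \cite[Section 2]{DDS15}.
As in \cite{TD}, we take \eqref{eq:PQ} as the definition and allow a general $w_\theta$.

\subsection{Particle Approximation to the Filter Derivative}

Let $N\ge2$. The particles $\hat X_{0,1},\dots,\hat X_{0,N}$ are independent with law
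$\xi_\theta$, and carry the weights $W_{0,i}=w_\theta(\hat X_{0,i})$.
For $k\ge1$, given all earlier particles, $\hat X_{k,1},\dots,\hat X_{k,N}$ are independent
with law
\begin{equation}\label{eq:particles}
 \frac{\sum_{j=1}^N r_k(\hat X_{k-1,j},x)\,\mu(dx)}{\sum_{j=1}^N q_\theta(y_{k-1}|\hat X_{k-1,j})},
\end{equation}
and their weights are\footnote{In the arXiv version of \cite{TD}, the display defining this
recursion gives the new particle the index $j$ instead of $i$. This is a misprint:
\eqref{eq:weights} is the recursion analyzed in \cite[Section 5]{TD} and stated in
\cite[Algorithm 1]{DDS15}.}
\begin{equation}\label{eq:weights}
 W_{k,i}=\frac{\sum_{j=1}^N\big(W_{k-1,j}+t_k(\hat X_{k-1,j},\hat X_{k,i})\big)\,
 r_k(\hat X_{k-1,j},\hat X_{k,i})}{\sum_{j=1}^N r_k(\hat X_{k-1,j},\hat X_{k,i})}.
\end{equation}
The estimators of $P^n$ and $Q^n$ are
\begin{equation}\label{eq:estimators}
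 \hat\xi_n=\frac1N\sum_{i=1}^N\delta_{\hat X_{n,i}},\qquad
 \hat\zeta_n=\frac1N\sum_{i=1}^N\Big(W_{n,i}-\frac1N\sum_{j=1}^NW_{n,j}\Big)\delta_{\hat X_{n,i}}.
\end{equation}
We write $E$ for the expectation over the particles with the observations held fixed.
In \cite{TD}, it is denoted by $E(\,\cdot\,|\boldsymbol Y=\boldsymbol y)$.

\subsection{Bias of the Particle Approximation}

Let $\|\cdot\|$ be the maximum norm on $\mathbb{R}^d$. The following three assumptions are
those of \cite{TD}.

\begin{assumption}\label{a1}
For some $\varepsilon\in(0,1)$, all values of $p_\theta(x'|x)$ and $q_\theta(y|x)$ lie in
$[\varepsilon,1/\varepsilon]$.
\end{assumption}

\begin{assumption}\label{a2}
For some $K\in[1,\infty)$, all values of $\|\nabla_\theta p_\theta(x'|x)\|$ and
$\|\nabla_\theta q_\theta(y|x)\|$ are at most $K$.
\end{assumption}

\begin{assumption}\label{a3}
For each $\theta$, the quantity $\|w_\theta\|=\sup_{x\in\X}\|w_\theta(x)\|$ is finite.
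\end{assumption}

The next statement is \cite[Theorem 2.1]{TD}, with the constants made explicit.

\begin{theorem}\label{thm:main}
Let $\theta$, $\boldsymbol y$, $N\ge2$, $n\ge1$ and $\varphi:\X\to[-1,1]$ be arbitrary.

(i) Under Assumption \ref{a1},
\[
 \big|E\hat\xi_n(\varphi)-P^n(\varphi)\big|\le\frac LN,
 \qquad\text{where } L=\frac{8}{\varepsilon^{8}}.
\]

(ii) Under Assumptions \ref{a1} -- \ref{a3},
\[
 \big\|E\hat\zeta_n(\varphi)-Q^n(\varphi)\big\|\le\frac{M(1+\rho^n\|w_\theta\|)}{N},
 \qquad\text{where } M=\frac{64K}{\varepsilon^{11}},\quad\rho=1-\varepsilon^4.
\]
\end{theorem}

The proof is completed in Section \ref{sec:proof}. The constants $M$ and $\rho$ do not
involve $d$, whereas \cite{TD} allows them to. Mean-square bounds, which \cite{TD} obtains
as a by-product and which go back to \cite{DDS15}, are not part of the theorem and are not
reproved here.

Part (i) predates \cite{TD} --- see \cite{DM}, \cite{DDP}. The individual tools of our proof
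are also known. Reweighting by the likelihood of later observations, and the Markov kernels it
produces, are classical in the stability theory of filters \cite{CMR}, \cite{DM}, \cite{DG}.
Tensor powers of particle measures are used to study propagation of chaos in \cite{DDP},
\cite{DJ}. The covariance form of the filter derivative and the backward-kernel form of
\eqref{eq:weights} come from \cite{DDS10}, \cite{DDS15}. Proposition \ref{prop:weights} is the
contraction argument of \cite[Section 5]{TD}, written for functions instead of matrices.
The use of Jensen's inequality in Proposition \ref{prop:sampling} is adapted from the
minorization bounds for conditional particle filters in \cite{ALV}, \cite{LDM}.
Huggins and Roy \cite{HR} apply that argument to the whole trajectory and obtain a bias bound
of order $n/N$. We apply it to one step at a time, and to two copies of the measure.
Our contribution is the observation that, together with the identity \eqref{eq:cov},
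this reduces the time-uniform bound for the derivative to two elementary recursions.

\section{Results Related to Weighted Empirical Measures}\label{sec:emp}

This section bounds the bias caused by one sampling step. It is the only place where
the number of particles is used.

From now on, $f$, $v$ denote bounded real functions on $\X$, and $F$ denotes a bounded real
function on $\X^2$. We write $\osc(f)=\sup f-\inf f$. For a probability measure $\pi$, we set
$\pi^{\otimes2}=\pi\times\pi$ and $\Cov_\pi(f,v)=\pi(fv)-\pi(f)\pi(v)$.

\begin{proposition}\label{prop:sampling}
Let $Z_1,\dots,Z_N$ be independent with law $\xi$, and let $h:\X\to(0,\infty)$ satisfy
$\sup h\le\beta\inf h$ for some $\beta\in[1,\infty)$. Define
\[
 \pi(dx)=\frac{h(x)\xi(dx)}{\xi(h)},\qquad
 \hat\pi=\frac{\sum_{i=1}^N h(Z_i)\delta_{Z_i}}{\sum_{i=1}^N h(Z_i)}.
\]
Then
\begin{align}
 \big|E\hat\pi^{\otimes2}(F)-\pi^{\otimes2}(F)\big|&\le\frac{4\beta}{N}\osc(F),\label{eq:sampF}\\
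 \big|E\Cov_{\hat\pi}(f,v)-\Cov_\pi(f,v)\big|&\le\frac{4\beta}{N}\osc(f)\osc(v).\label{eq:sampC}
\end{align}
\end{proposition}

\begin{proof}
Rescale $h$ so that $\xi(h)=1$, which gives $h\le\beta$. Suppose first that $F\ge0$.
Discard the diagonal terms of the double sum $\hat\pi^{\otimes2}(F)$. The other $N(N-1)$ terms
have the same expectation. Independence and Jensen's inequality for $s\mapsto s^{-2}$ then yield
\[
 E\hat\pi^{\otimes2}(F)
 \ge N(N-1)\,E\,\frac{h(Z_1)h(Z_2)F(Z_1,Z_2)}{\big(2\beta+\sum_{j=3}^N h(Z_j)\big)^2}
 \ge\frac{N(N-1)}{(N-2+2\beta)^2}\,\pi^{\otimes2}(F).
\]
The last fraction has the form $(1-a)(1-b)$ with $0\le a,b\le2\beta/N$, so it is at least
$1-4\beta/N$. For general $F$, we apply this bound to $F-\inf F$ and to $\sup F-F$,
and obtain \eqref{eq:sampF}. To get \eqref{eq:sampC}, take
$F(x,\tilde x)=\frac12(f(x)-f(\tilde x))(v(x)-v(\tilde x))$, for which
$\osc(F)\le\osc(f)\osc(v)$.
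\end{proof}

\section{Results Related to the Filter Recursion}\label{sec:filter}

Here we write one step of the filter and its derivative as a single map,
and then make this map linear by reweighting.

Assumption \ref{a1} is in force from now on. It implies $0<\mu(\X)<\infty$.
Assumptions \ref{a2} and \ref{a3} are in force only in statements that involve $t_k$ or
$w_\theta$. Since Part (ii) of Theorem \ref{thm:main} can be checked one coordinate at a time,
we treat $t_k$ and $w_\theta$ as real-valued. We set
\[
 \lambda=1-\varepsilon^2,\qquad \tau=2K/\varepsilon,
\]
so that $|t_k|\le\tau$. We use the following form of Doeblin's argument.
If a Markov kernel $S$ satisfies $S(x,\cdot)\ge c\,m(\cdot)$ for all $x$, where $c>0$ and $m$ is
a probability measure, then
\begin{equation}\label{eq:doeblin}
 \osc(Sf)\le(1-c)\osc(f).
\end{equation}
Indeed, $Sf(x)-c\,m(f)$ is the integral of $f$ against a positive measure of mass $1-c$.

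For $k\ge1$ and a probability measure $\xi$ on $\X$, define $U_k(\xi,v)=(\xi^+,v^+)$ by
\begin{equation}\label{eq:U}
 \xi^+(dx')=\frac1Z\Big(\int r_k(x,x')\xi(dx)\Big)\mu(dx'),\qquad
 v^+(x')=\frac{\int\big(v(x)+t_k(x,x')\big)r_k(x,x')\xi(dx)}{\int r_k(x,x')\xi(dx)},
\end{equation}
where $Z=\int q_\theta(y_{k-1}|x)\xi(dx)$ is the normalizing constant.
Note that $\xi^+$ does not depend on $v$ or $t_k$.

\begin{lemma}\label{lem:exact}
Let $(\xi_0,v_0)=(\xi_\theta,w_\theta)$ and $(\xi_k,v_k)=U_k(\xi_{k-1},v_{k-1})$.
Then $P^n=\xi_n$ and $Q^n(\varphi)=\Cov_{\xi_n}(\varphi,v_n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:PQ}, it is enough to show that the $x_k$-marginals of $\mathbb{P}^k$ and
$t_{0:k}\mathbb{P}^k$ are $\xi_k$ and $v_k\xi_k$. This holds for $k=0$.
For $k\geq1$, the measure $\mathbb{P}^k$ is proportional to
$\mathbb{P}^{k-1}(dx_{0:k-1})r_k(x_{k-1},x_k)\mu(dx_k)$, and $t_{0:k}=t_{0:k-1}+t_k$.
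Integrating out $x_{0:k-1}$ and using the claim for $k-1$ gives \eqref{eq:U}.
\end{proof}

Now fix the final time $n$. Let $h_n=1$, and for $k=n,\dots,1$ let
\[
 h_{k-1}(x)=\int r_k(x,x')h_k(x')\mu(dx'),\qquad
 S_k(x,dx')=\frac{r_k(x,x')h_k(x')\mu(dx')}{h_{k-1}(x)}.
\]
Thus $h_k(x)$ is the likelihood of $y_{k:n-1}$ given that the state at time $k$ is $x$,
and $S_k$ is a Markov kernel. We denote by $S_k^{\otimes2}$ the kernel on $\X^2$ that moves the
two coordinates independently according to $S_k$. Finally, we define
\[
 (\Psi_k\xi)(dx)=\frac{h_k(x)\xi(dx)}{\xi(h_k)},\qquad
 D_kf(x,\tilde x)=\int\big(f(x')-S_kf(\tilde x)\big)\,t_k(x,x')\,S_k(x,dx').
\]
Since $h_n=1$, the map $\Psi_n$ is the identity.

\begin{proposition}\label{prop:linear}
(i) For $0\le k\le n$, we have $\sup h_k\le\varepsilon^{-4}\inf h_k$. For $1\le k\le n$,
\begin{equation}\label{eq:contract}
 \osc(S_kf)\le\lambda\osc(f),\quad
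 \osc(S_k^{\otimes2}F)\le(1-\varepsilon^4)\osc(F),\quad
 \osc(D_kf)\le2\tau\osc(f).
\end{equation}

(ii) For $1\le k\le n$, let $(\xi^+,v^+)=U_k(\xi,v)$, $\pi=\Psi_{k-1}\xi$ and
$\pi^+=\Psi_k\xi^+$. Then
\begin{align}
 \pi^+&=\pi S_k,\label{eq:lin}\\
 \Cov_{\pi^+}(f,v^+)&=\Cov_\pi(S_kf,v)+\pi^{\otimes2}(D_kf).\label{eq:cov}
\end{align}
\end{proposition}

\begin{proof}
(i) Since $\varepsilon^2\le r_k\le\varepsilon^{-2}$, we have
$\varepsilon^2\mu(h_k)\le h_{k-1}\le\varepsilon^{-2}\mu(h_k)$. By backward induction,
$0<\mu(h_k)<\infty$, and the first claim follows. The factor $q_\theta(y_{k-1}|x)$ cancels
in $S_k$, so
\[
 S_k(x,dx')=\frac{p_\theta(x'|x)h_k(x')\mu(dx')}{\int p_\theta(z|x)h_k(z)\mu(dz)}
 \ge\varepsilon^2\,\frac{h_k(x')\mu(dx')}{\mu(h_k)}.
\]
Hence \eqref{eq:doeblin} applies to $S_k$ with $c=\varepsilon^2$, and to $S_k^{\otimes2}$ with
$c=\varepsilon^4$. The last bound in \eqref{eq:contract} follows from $|D_kf|\le\tau\osc(f)$.

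(ii) By \eqref{eq:U} and the identity $r_k(x,x')h_k(x')\mu(dx')=h_{k-1}(x)S_k(x,dx')$,
\begin{align*}
 Z\,\xi^+(h_kf)&=\iint f(x')\,S_k(x,dx')\,h_{k-1}(x)\xi(dx),\\
 Z\,\xi^+(h_kfv^+)&=\iint f(x')\big(v(x)+t_k(x,x')\big)S_k(x,dx')\,h_{k-1}(x)\xi(dx).
\end{align*}
Taking $f=1$ in the first line gives $Z\xi^+(h_k)=\xi(h_{k-1})$. Dividing the first line by this
quantity gives \eqref{eq:lin}. Dividing the second line by it, with $f$ replaced by
$f-\pi^+(f)=f-\pi(S_kf)$, gives
\[
 \Cov_{\pi^+}(f,v^+)=\iint\big(f(x')-\pi(S_kf)\big)\big(v(x)+t_k(x,x')\big)S_k(x,dx')\,\pi(dx).
\]
The part containing $v$ equals $\Cov_\pi(S_kf,v)$, and the part containing $t_k$ equals
$\pi^{\otimes2}(D_kf)$.
\end{proof}

\section{Results Related to Stability of Particle Weights}\label{sec:weights}

The particle method alternates the map $U_k$ with sampling. To make this precise, set
\begin{equation}\label{eq:particleU}
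 (\bar\xi_0,\hat v_0)=(\xi_\theta,w_\theta),\qquad
 (\bar\xi_k,\hat v_k)=U_k(\hat\xi_{k-1},\hat v_{k-1}).
\end{equation}
The pair $(\bar\xi_k,\hat v_k)$ is determined by the particles generated before time $k$.
By \eqref{eq:particles}, given those particles, $\hat\xi_k$ is the empirical measure of $N$
independent draws from $\bar\xi_k$. Comparing \eqref{eq:weights} with \eqref{eq:U} shows, by
induction, that $W_{k,i}=\hat v_k(\hat X_{k,i})$. Therefore, by \eqref{eq:estimators},
\begin{equation}\label{eq:zeta}
 \hat\zeta_n(\varphi)=\Cov_{\hat\xi_n}(\varphi,\hat v_n).
\end{equation}

\begin{proposition}\label{prop:weights}
For every $k\ge0$ and every realization of the particles,
\[
 \osc(\hat v_k)\le2\lambda^k\|w_\theta\|+2\tau\varepsilon^{-2}.
\]
\end{proposition}

\begin{proof}
For $k\geq1$, we have $\hat v_k(x')=\int(\hat v_{k-1}(x)+t_k(x,x'))B(x',dx)$, where $B$ is the
Markov kernel
\[
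 B(x',dx)=\frac{p_\theta(x'|x)q_\theta(y_{k-1}|x)\hat\xi_{k-1}(dx)}
 {\int p_\theta(x'|z)q_\theta(y_{k-1}|z)\hat\xi_{k-1}(dz)}
 \ge\varepsilon^2\,\frac{q_\theta(y_{k-1}|x)\hat\xi_{k-1}(dx)}
 {\int q_\theta(y_{k-1}|z)\hat\xi_{k-1}(dz)}.
\]
So \eqref{eq:doeblin} gives $\osc(\hat v_k)\le\lambda\osc(\hat v_{k-1})+2\tau$.
We iterate this inequality, starting from $\osc(\hat v_0)\le2\|w_\theta\|$.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

For $0\le k\le n$, consider the reweighted measures
\[
 \pi_k=\Psi_k\xi_k,\qquad \bar\pi_k=\Psi_k\bar\xi_k,\qquad \hat\pi_k=\Psi_k\hat\xi_k.
\]
They correspond to the exact filter, and to the particle filter before and after sampling.
Given the particles generated before time $k$, Proposition \ref{prop:sampling} applies to the
pair $\bar\pi_k$, $\hat\pi_k$ with $\beta=\varepsilon^{-4}$. We denote its constant by
$\eta=4\varepsilon^{-4}/N$.

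\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\Delta_k(F)=E\hat\pi_k^{\otimes2}(F)-\pi_k^{\otimes2}(F)$. We show by induction that
\begin{equation}\label{eq:Delta}
 |\Delta_k(F)|\le\eta\varepsilon^{-4}\osc(F)\qquad\text{for all $F$ and $0\le k\le n$.}
\end{equation}
For $k=0$, this follows from \eqref{eq:sampF}, because $\bar\pi_0=\pi_0$.
For $k\ge1$, \eqref{eq:lin} gives $\bar\pi_k=\hat\pi_{k-1}S_k$ and $\pi_k=\pi_{k-1}S_k$.
As $S_k$ is deterministic,
\[
 \Delta_k(F)=E\big(\hat\pi_k^{\otimes2}(F)-\bar\pi_k^{\otimes2}(F)\big)
 +\Delta_{k-1}(S_k^{\otimes2}F).
\]
By \eqref{eq:sampF}, \eqref{eq:contract} and the induction hypothesis,
\[
 |\Delta_k(F)|\le\big(\eta+\eta\varepsilon^{-4}(1-\varepsilon^4)\big)\osc(F)
 =\eta\varepsilon^{-4}\osc(F),
\]
which proves \eqref{eq:Delta}. Since $\hat\pi_n=\hat\xi_n$ and $\pi_n=P^n$, Part (i) is the case
$k=n$, $F(x,\tilde x)=\varphi(x)$.

(ii) Let $f_n=\varphi$ and $f_{k-1}=S_kf_k$. By \eqref{eq:contract},
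$\osc(f_k)\le2\lambda^{n-k}$. Define
\[
 b_k=E\Cov_{\hat\pi_k}(f_k,\hat v_k)-\Cov_{\pi_k}(f_k,v_k),\qquad
 \bar b_k=E\Cov_{\bar\pi_k}(f_k,\hat v_k)-\Cov_{\pi_k}(f_k,v_k).
\]
Then $\bar b_0=0$. By Lemma \ref{lem:exact} and \eqref{eq:zeta},
$b_n=E\hat\zeta_n(\varphi)-Q^n(\varphi)$ is the bias to be bounded.

The function $\hat v_k$ is determined before the sampling at time $k$.
So \eqref{eq:sampC} and Proposition \ref{prop:weights} give, for $0\le k\le n$,
\begin{equation}\label{eq:step1}
 |b_k-\bar b_k|\le4\eta\big(\lambda^n\|w_\theta\|+\tau\varepsilon^{-2}\lambda^{n-k}\big).
\end{equation}
For $1\le k\le n$, apply \eqref{eq:cov} to $(\hat\xi_{k-1},\hat v_{k-1})$ and to
$(\xi_{k-1},v_{k-1})$, subtract, and take expectations. The function $D_kf_k$ is deterministic,
so \eqref{eq:Delta} and \eqref{eq:contract} give
\begin{equation}\label{eq:step2}
 |\bar b_k-b_{k-1}|=|\Delta_{k-1}(D_kf_k)|\le4\eta\tau\varepsilon^{-4}\lambda^{n-k}.
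\end{equation}
We sum \eqref{eq:step1} and \eqref{eq:step2} over $k$, using
$\sum_{j\ge0}\lambda^j=\varepsilon^{-2}$:
\[
 |b_n|\le4\eta(n+1)\lambda^n\|w_\theta\|+8\eta\tau\varepsilon^{-6}.
\]
Finally, $(n+1)\varepsilon^2\le1+n\varepsilon^2\le(1+\varepsilon^2)^n$ and
$\lambda(1+\varepsilon^2)=\rho$, so $(n+1)\lambda^n\le\varepsilon^{-2}\rho^n$. Therefore
\[
 |b_n|\le\frac1N\Big(\frac{16\rho^n\|w_\theta\|}{\varepsilon^{6}}+\frac{64K}{\varepsilon^{11}}\Big)
 \le\frac{M(1+\rho^n\|w_\theta\|)}{N}.\qedhere
\]
\end{proof}

\begin{remark}
The rate $1/N$ cannot be improved. If $p_\theta(x'|x)=p_\theta(x')$ does not depend on $x$,
then $\bar\xi_n=\xi_n$ for $n\geq1$, and both $\hat v_n$ and $v_n$ differ from
$\nabla_\theta\log p_\theta$ by a quantity that is constant on $\X$. Then $\hat\zeta_n(\varphi)$
is an ordinary sample covariance, and its bias is exactly $-Q^n(\varphi)/N$.
\end{remark}

\end{document}
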